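\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pp}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ceq}{\coloneqq}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Symp}{\operatorname{Symp}}

\begin{document}
\title[Quasisymplectic embeddings and the Eliashberg--Gromov Theorem]{Quasisymplectic embeddings and a sharp form of the Eliashberg--Gromov Theorem}
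\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pull-back of a symplectic form is weakly continuous under uniform convergence of embeddings to a differentiable limit, provided the pulled-back forms stay bounded and uniformly nondegenerate. No smallness and no bound on the differentials is assumed. It follows that, for every $\ve$, an embedding which is a uniform limit of volume preserving $\ve$-symplectic embeddings is $\ve$-symplectic. We also determine, up to constant factors, the uniform distance from the inverse of an almost symplectic diffeomorphism to the group of symplectomorphisms.
\end{abstract}

\maketitle

\section{Introduction}
By the Eliashberg--Gromov Theorem \cite{eliashberg,gromov} (see also \cite{ekelandhofer}), if diffeomorphisms $f_k$ of a symplectic manifold $(M,\omega)$ converge uniformly to a diffeomorphism, then the equality
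\[
f_k^*\omega=\omega
\]
passes to the limit, although it involves the derivatives of $f_k$. In this paper we show that much more is true: under a natural two-sided bound, the forms $f_k^*\omega$ themselves pass to the limit, whether or not they are close to $\omega$.

The problem of what remains of symplectic rigidity for maps that are not exactly symplectic was raised by M.~Freedman and studied by S.~M\"uller \cite{mueller}. Let $(M,\omega_M)$ and $(N,\omega)$ be symplectic manifolds of dimension $2n$, and fix a continuous norm $\|\cdot\|$ on the fibers of $\Lambda^2T^*M$. An embedding $f:M\to N$ is called \emph{$\ve$-symplectic} if $\|f^*\omega-\omega_M\|\leq\ve$ everywhere. For the norm induced by a Riemannian metric, M\"uller proved that if $\ve$ is sufficiently small, then an embedding which is a uniform limit of $\ve$-symplectic embeddings is $E$-symplectic, where $E=E(\ve)\to0$ as $\ve\to0$ \cite[Theorem 1.2]{mueller}. For surfaces, where this is a statement about areas, he observed that $\ve$ can be arbitrary and that $E=\ve$ \cite[Section 3]{mueller}. In higher dimensions this leaves three questions which, to our knowledge, have remained open: whether $E=\ve$, whether any rigidity survives when $\ve$ is large, and at which rate the uniform distance controls the pull-back. A related perturbative result, for the non-squeezing theorem, is in \cite{savelyev}.

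The restriction to small $\ve$ is built into the method of \cite{mueller}. There one corrects an $\ve$-symplectic embedding to a symplectic one by Moser's deformation \cite{moser}, and then compares capacities. The deformation requires that all the forms on the segment joining $\omega_M$ to $f^*\omega$ be nondegenerate. For $n\geq2$ and large $\ve$ this can fail even when $f$ preserves volume. On the other hand, some hypothesis is needed: for general volume preserving diffeomorphisms converging uniformly to the identity, $f_k^*\omega$ may converge in the sense of distributions to a form different from $\omega$, see Example~\ref{ex_twist}.

We are thus led to the following class of maps.

\begin{defi}\label{def_qs}
Let $M$ be a Riemannian manifold, $(N,\omega)$ a symplectic manifold of the same dimension, and $K\geq1$. A $C^1$ embedding $f:M\to N$ is \emph{$K$-quasisymplectic} if
\[
K^{-1}|v|\leq|\iota_vf^*\omega|\leq K|v|\qquad\text{for every }v\in TM.
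\]
\end{defi}

Definition~\ref{def_qs} is unaffected by composing $f$ with a symplectomorphism of $N$. In particular it gives no bound on the differential of $f$, and the usual weak continuity of minors does not apply. Our main result is the following.

\begin{teo}\label{thm_weak}
Let $f_k:M\to(N,\omega)$ be $K$-quasisymplectic embeddings converging locally uniformly to a map $f:M\to N$. If $f$ is differentiable almost everywhere, then
\[
f_k^*\omega\rightharpoonup f^*\omega\qquad\text{weakly-$*$ in }L^\infty.
\]
\end{teo}

A pointwise version, valid for any continuous limit, is given in Theorem~\ref{thm_point}. As a special case, a $C^1$ limit is symplectic as soon as the $K$-quasisymplectic embeddings $f_k$ are symplectic outside sets whose measure tends to zero, however large $K$ is. Concerning the first two questions above, we obtain the following answer.

\begin{cor}\label{cor_eps}
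Let $\ve\geq0$ and let $f_k:(M,\omega_M)\to(N,\omega)$ be $\ve$-symplectic embeddings converging locally uniformly to a $C^1$ map $f$. Assume that one of the following conditions holds:
\begin{enumerate}[label=(\roman*)]
\item for every $x\in M$, all the $2$-covectors at distance at most $\ve$ from $\omega_M(x)$ are nondegenerate;
\item the maps $f_k$ preserve volume or, more generally, the Jacobians $|f_k^*\omega^n/\omega_M^n|$ are locally bounded away from zero, uniformly in $k$.
\end{enumerate}
Then $f$ is $\ve$-symplectic, with the same $\ve$.
\end{cor}

For the norm induced by a metric compatible with $\omega_M$, condition (i) means $\ve<1$. This is the range in which Moser's deformation is still available. In case (ii) the number $\ve$ is arbitrary. We do not know whether the conclusion holds for $n\geq2$ when both conditions fail, that is, when the forms $f_k^*\omega$ are allowed to degenerate.

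Theorem~\ref{thm_weak} is derived from an estimate which answers the third question. We denote by $\omega_0$ the standard symplectic form of $\R^{2n}$ and by $\A(\gamma)=\int_\gamma p\cdot dq$ the action of a loop $\gamma$.

\begin{teo}\label{thm_action}
Let $U\subset\R^{2n}$ be open and let $f:U\to(\R^{2n},\omega_0)$ be a $K$-quasisymplectic embedding such that $|f(x)-x|\leq\eta$ for every $x\in U$. Let $\gamma$ be a Lipschitz loop of length $\ell$ such that
\begin{equation}\label{eq_room}
\dist(\gamma,\R^{2n}\setminus U)>14\eta+4\sqrt{K\ell\eta}.
\end{equation}
Then
\begin{equation}\label{eq_action}
|\A(f\circ\gamma)-\A(\gamma)|\leq20\,K^2\,\eta\,\ell.
\end{equation}
\end{teo}

If $K$ were a Lipschitz constant for $f$, an inequality like \eqref{eq_action} would follow by applying Stokes' Theorem to the thin annulus between $\gamma$ and $f\circ\gamma$. Under our assumptions $f\circ\gamma$ may be arbitrarily long, and this annulus may have arbitrarily large area.

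The linear dependence on $\eta$ is optimal, as the next result shows. On a closed Riemannian manifold we set $d(f,f')\ceq\max_x\dist(f(x),f'(x))$ and, for a smooth exact $2$-form $\tau$,
\[
\|\tau\|_\flat\ceq\inf\{\max|\beta|:\beta\text{ is a smooth $1$-form with }d\beta=\tau\}.
\]
The symbol $|\tau|$ stands for the pointwise comass.

\begin{teo}\label{thm_dist}
Let $(M,\omega)$ be a closed connected symplectic manifold with a compatible metric. There exists $C>0$ such that every smooth $K$-quasisymplectic diffeomorphism $f$ of $M$ for which $f^*\omega-\omega$ is exact satisfies
\begin{equation}\label{eq_lower}
\|f^*\omega-\omega\|_\flat\leq CK^2\,d(f^{-1},\Symp(M,\omega)).
\end{equation}
If moreover $|f^*\omega-\omega|\leq\ve<1$ everywhere, then
\begin{equation}\label{eq_twosided}
\frac{(1-\ve)^2}{C}\,\|f^*\omega-\omega\|_\flat\leq d(f^{-1},\Symp(M,\omega))\leq\frac{1}{1-\ve}\,\|f^*\omega-\omega\|_\flat.
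\end{equation}
\end{teo}

The upper bound in \eqref{eq_twosided} is Moser's argument \cite{moser}; the new part is \eqref{eq_lower}.

Let us describe the proof of Theorem~\ref{thm_action}. Since Stokes' Theorem gives no information in the target, we apply it in the source, to the bounded form $f^*\omega_0$. For this purpose, in Section~\ref{sec_approx} we approximate $\gamma$ by a loop $w$ of controlled speed whose image $f\circ w$ has almost the same action as $\gamma$. The difficulty lies in having both properties at once, for the obvious candidate $f^{-1}\circ\gamma$ has only the second. We find $w$ as a periodic orbit, with respect to $f^*\omega_0$, of a Hamiltonian with bounded gradient, so that the speed is controlled by the nondegeneracy of $f^*\omega_0$. The action and the position of $w$ are controlled in the target, where this Hamiltonian is uniformly close to an explicit one with a saddle along $\gamma$.

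The existence result that we need is proved in Section~\ref{sec_orbits}. It combines Galerkin approximation and linking, as in the work of Rabinowitz and Benci \cite{rabinowitz,bencirabinowitz}, with Struwe's idea of bounding a critical point by differentiating with respect to a parameter \cite{struwe}. Bounds on the speed of Hamiltonian trajectories were played against uniformly small perturbations by Buhovsky \cite{buhovsky}, in his work on the $C^0$ rigidity of the Poisson bracket discovered in \cite{cardinviterbo,entovpolterovich}. A consequence of our results for Poisson brackets is given in Corollary~\ref{cor_poisson}. We use neither capacities nor the Eliashberg--Gromov Theorem itself.

\section{Notation and preliminary lemmas}
\subsection{Covectors and embeddings}
We write points of $\R^{2n}$ as $(q,p)$ with $q,p\in\R^n$, and we set
\[
\omega_0\ceq\sum_{j=1}^ndp_j\wedge dq_j,\qquad\text{that is,}\qquad\omega_0\big((q,p),(q',p')\big)=p\cdot q'-q\cdot p'.
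\]
The comass of a $2$-covector $\sigma$ on a Euclidean space is $|\sigma|\ceq\max\{\sigma(u,v):|u|=|v|=1\}$; thus $|\omega_0|=1$. By an \emph{embedding} we always mean an injective $C^1$ local diffeomorphism between manifolds without boundary of the same dimension.

\begin{rem}\label{rem_linear}
Every $2$-covector $\sigma$ on $\R^{2n}$ can be written, in a suitable orthonormal basis, as $\sum_j\mu_j\,e^{2j-1}\wedge e^{2j}$ with $\mu_1\geq\dots\geq\mu_n\geq0$. Then $|\sigma|=\mu_1$, and the best constants in Definition~\ref{def_qs} are read from
\[
\mu_n|v|\leq|\iota_v\sigma|\leq\mu_1|v|.
\]
If $\sigma=D^*\omega_0$ for a linear map $D$, then $|\det D|=\mu_1\cdots\mu_n$. Consequently, for an embedding $f$ between open subsets of $\R^{2n}$:
\begin{enumerate}[label=(\arabic*)]
\item if $f$ is $K$-quasisymplectic, then $|\det Df|\geq K^{-n}$;
\item if $|f^*\omega_0|\leq b$ and $|\det Df|\geq c>0$, then $f$ is $K$-quasisymplectic with $K=\max\{b,b^{n-1}/c\}$.
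\end{enumerate}
\end{rem}

\begin{lem}\label{lem_inverse}
Let $U\subset\R^{2n}$ be open and let $f:U\to\R^{2n}$ be an embedding with $|f-\id|\leq\eta$. If the closed ball $\overline B(y,\eta)$ is contained in $U$, then $y\in f(U)$ and $|f^{-1}(y)-y|\leq\eta$.
\end{lem}
\begin{proof}
The map $x\mapsto y+x-f(x)$ sends $\overline B(y,\eta)$ into itself. By Brouwer's Theorem it has a fixed point $x$, and then $f(x)=y$.
\end{proof}

\subsection{Loops and their actions}
\begin{defi}
A \emph{loop} is a Lipschitz map defined on $\T\ceq\R/\Z$. The \emph{action} of a loop $\gamma=(q,p)$ in $\R^{2n}$ is
\[
\A(\gamma)\ceq\int_\T p\cdot\dot q\,dt.
\]
A $C^1$ loop $\xi=(q,p)$ is a \emph{periodic orbit} of the Hamiltonian $H_t$, $t\in\T$, if $\dot q=\pp_pH_t(\xi)$ and $\dot p=-\pp_qH_t(\xi)$ or, equivalently, if
\begin{equation}\label{eq_hamilton}
\omega_0(v,\dot\xi(t))=dH_t(\xi(t))\,v\qquad\text{for every }t\in\T,\ v\in\R^{2n}.
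\end{equation}
\end{defi}

An integration by parts gives, for any two loops $\gamma$ and $\xi$,
\begin{equation}\label{eq_expand}
\A(\gamma+\xi)=\A(\gamma)+\int_\T\omega_0(\xi,\dot\gamma)\,dt+\A(\xi).
\end{equation}

\begin{lem}\label{lem_stokes}
Let $U\subset\R^{2n}$ be open and let $f\in C^1(U,\R^{2n})$ satisfy $|f^*\omega_0|\leq K$. Let $\gamma,w$ be $C^1$ loops such that the segment $[\gamma(t),w(t)]$ lies in $U$ for every $t$. Then
\[
|\A(f\circ w)-\A(f\circ\gamma)|\leq\frac K2\int_\T|w-\gamma|\,(|\dot w|+|\dot\gamma|)\,dt.
\]
\end{lem}
\begin{proof}
Let $\Sigma(s,t)\ceq(1-s)\gamma(t)+sw(t)$ for $(s,t)\in[0,1]\times\T$. By Stokes' Theorem for the $C^1$ map $f\circ\Sigma$,
\[
\A(f\circ w)-\A(f\circ\gamma)=\int_0^1\!\!\int_\T(f^*\omega_0)(\pp_s\Sigma,\pp_t\Sigma)\,dt\,ds.
\]
It remains to use $|\pp_s\Sigma|=|w-\gamma|$ and $|\pp_t\Sigma|\leq(1-s)|\dot\gamma|+s|\dot w|$.
\end{proof}

\subsection{Small primitives}
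The next lemma is needed only for Theorem~\ref{thm_dist}. It is a form of the known duality between isoperimetric inequalities and bounded primitives, see e.g.~\cite{sikorav}. We include a proof based on Ma\~n\'e's action potential, as in \cite{cipp}.

\begin{lem}\label{lem_primitive}
Let $M$ be a closed connected Riemannian manifold and let $\rho>0$. There exists $C=C(M,\rho)$ with the following property. If $m\geq0$ and $\alpha$ is a smooth $1$-form such that
\begin{equation}\label{eq_short}
\Big|\int_\gamma\alpha\Big|\leq m\len(\gamma)\qquad\text{for every loop $\gamma$ with }\len(\gamma)\leq\rho,
\end{equation}
then $\|d\alpha\|_\flat\leq Cm$.
\end{lem}
\begin{proof}
Decreasing $\rho$, we can assume that loops of length at most $\rho$ are contractible. Then \eqref{eq_short} is not affected by adding a closed form to $\alpha$. The constants $C_i$ below depend only on $M$ and $\rho$.

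\emph{Step 1: reduction to an estimate for all loops.}\\
Fix a finite $\rho/10$-dense subset of $M$, and join by a minimizing geodesic any two of its points at distance at most $3\rho/10$. Let $Z$ be the finite-dimensional space of real $1$-cycles of the resulting abstract graph, with the norm $|c|$ given by the sum of the absolute values of the coefficients. Write $Z=Z_0\oplus Z_1$, where $Z_0$ is the kernel of the natural map $Z\to H_1(M;\R)$.

Each element of a fixed basis of $Z_0$ bounds a smooth singular real $2$-chain. After repeated barycentric subdivision, all the simplices of these chains have perimeter at most $\rho$. Hence \eqref{eq_short} gives $|\int_c\alpha|\leq C_1m|c|$ for $c\in Z_0$. Since $Z_1$ injects into $H_1(M;\R)$, by de Rham's Theorem we can add a closed form to $\alpha$ in such a way that $\int_c\alpha=0$ for $c\in Z_1$. After this change,
\[
\Big|\int_c\alpha\Big|\leq C_2m|c|\qquad\text{for every }c\in Z.
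\]
Let now $\gamma$ be a loop of length $\ell>\rho$. Cut it into $J\leq11\ell/\rho$ arcs of length at most $\rho/10$, and join each division point to a nearest vertex of the graph by a minimizing geodesic. Two consecutive vertices obtained in this way coincide or are joined by an edge. Thus $\gamma$ is the sum of $J$ loops of length at most $\rho$ and of a cycle $c\in Z$ with $|c|\leq J$. We conclude that, with $m'\ceq C_3m$,
\begin{equation}\label{eq_allloops}
\Big|\int_\gamma\alpha\Big|\leq m'\len(\gamma)\qquad\text{for every loop }\gamma.
\end{equation}

\emph{Step 2: construction of the primitive.}\\
Fix $x_0\in M$ and define
\[
u(x)\ceq\inf\Big\{m'\len(c)-\int_c\alpha:\ c\text{ is a Lipschitz path from $x_0$ to }x\Big\}.
\]
Closing up $c$ with a fixed path and using \eqref{eq_allloops}, we see that $u(x)$ is finite. By concatenation,
\[
u(y)-u(x)+\int_c\alpha\leq m'\len(c)
\]
for every path $c$ from $x$ to $y$. Hence $u$ is Lipschitz and $|du+\alpha|\leq m'$ almost everywhere. Since $\alpha$ and the metric are continuous, mollification in charts and a partition of unity provide, for each $\delta>0$, a smooth function $u_\delta$ with $|du_\delta+\alpha|\leq m'+\delta$. Therefore $\|d\alpha\|_\flat\leq m'$.
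\end{proof}

\section{Periodic orbits with small action}\label{sec_orbits}
We first prove a saddle point lemma for one-parameter families of functions in finite dimension, and then we apply it to the Hamiltonian action functional. Besides the critical value, the lemma controls the derivative with respect to the parameter; this is what will later locate the orbit.

\begin{lem}\label{lem_saddle}
Let $E=E'\oplus E''$ be a finite-dimensional Euclidean space, let $\delta>0$, and let $\Phi:[0,1]\times E\to\R$ be a $C^1$ function of the variables $(s,\xi)$. Assume that
\begin{enumerate}[label=(\arabic*)]
\item $\Phi(0,\cdot)\leq\delta$ on $E'$ and $\Phi(1,\cdot)\geq-\delta$ on $E''$;
\item the set $\{\pp_s\Phi\geq-2\delta\}$ is compact.
\end{enumerate}
Then there exists a point of $[0,1]\times E$ at which
\[
\nabla_\xi\Phi=0,\qquad|\Phi|\leq\delta,\qquad\pp_s\Phi\geq-2\delta.
\]
\end{lem}
\begin{proof}
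Assume by contradiction that $\nabla_\xi\Phi$ does not vanish on the compact set
\[
S\ceq\{|\Phi|\leq\delta,\ \pp_s\Phi\geq-2\delta\}.
\]
Approximating $\nabla_\xi\Phi$, we find a smooth map $Y:[0,1]\times E\to E$ such that $\nabla_\xi\Phi\cdot Y>0$ in a neighbourhood of $S$. Let $\chi\geq0$ be a smooth function, compactly supported in this neighbourhood and equal to $1$ on $S$, and set $X\ceq-\Lambda\chi Y$. If the constant $\Lambda>0$ is large enough, then
\begin{equation}\label{eq_descent}
\pp_s\Phi+\nabla_\xi\Phi\cdot X<-2\delta\qquad\text{on }\{|\Phi|\leq\delta\}.
\end{equation}
Indeed, on $S$ this follows from compactness, while on the rest of $\{|\Phi|\leq\delta\}$ we have $\pp_s\Phi<-2\delta$ and $\nabla_\xi\Phi\cdot X\leq0$.

Let $(\psi_s)_{s\in[0,1]}$ be the flow of the time-dependent vector field $X$, with $\psi_0=\id$. Given $\xi\in E'$, the function $\vp(s)\ceq\Phi(s,\psi_s(\xi))$ satisfies $\vp(0)\leq\delta$ and, by \eqref{eq_descent}, $\vp'<-2\delta$ whenever $|\vp|\leq\delta$. In particular $\vp$ cannot cross the levels $\pm\delta$ upwards. If we had $\vp(1)\geq-\delta$, then $|\vp|\leq\delta$ on the whole of $[0,1]$, and therefore $\vp(1)<\vp(0)-2\delta\leq-\delta$, which is absurd. Hence $\Phi(1,\cdot)<-\delta$ on $\psi_1(E')$, and (1) gives $\psi_1(E')\cap E''=\emptyset$.

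Let $\pi:E\to E'$ be the projection along $E''$. The continuous map $\pi\circ\psi_1:E'\to E'$ is the identity outside a compact set, so it is onto by Brouwer's Theorem. In particular it vanishes somewhere, which means that $\psi_1(E')$ meets $E''$. This is a contradiction.
\end{proof}

\begin{pro}\label{pro_orbit}
Let $\delta>0$ and let $H^s_t(\xi)$ be a $C^1$ function of $(s,t,\xi)\in[0,1]\times\T\times\R^{2n}$. Assume that
\begin{enumerate}[label=(\arabic*)]
\item $H^0_t(q,0)\geq-\delta$ and $H^1_t(0,p)\leq\delta$ for every $t,q,p$;
\item there exist $c,c'>0$ such that $\pp_sH^s_t(\xi)\geq c|\xi|-c'$ for every $s,t,\xi$;
\item $\nabla_\xi H$ is bounded.
\end{enumerate}
Then there exist $s\in[0,1]$ and a periodic orbit $\xi$ of $H^s$ such that
\begin{equation}\label{eq_orbit}
\Big|\A(\xi)-\int_\T H^s_t(\xi(t))\,dt\Big|\leq\delta\qquad\text{and}\qquad\int_\T\pp_sH^s_t(\xi(t))\,dt\leq2\delta.
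\end{equation}
\end{pro}
\begin{proof}
For $j\geq1$ let $E_j$ be the space of $\R^{2n}$-valued trigonometric polynomials of degree at most $j$. We split it as $E_j'\oplus E_j''$, where $E_j'\ceq\{p\equiv0\}$ and $E_j''\ceq\{q\equiv0\}$, and we consider on $[0,1]\times E_j$ the function
\[
\Phi(s,\xi)\ceq\A(\xi)-\int_\T H^s_t(\xi(t))\,dt.
\]
Since $\A$ vanishes on $E_j'$ and on $E_j''$, assumption (1) gives the first hypothesis of Lemma~\ref{lem_saddle}. By (2), the inequality $\pp_s\Phi(s,\xi)\geq-2\delta$ implies
\begin{equation}\label{eq_L1}
\|\xi\|_{L^1}\leq(2\delta+c')/c,
\end{equation}
and this gives the second hypothesis. We obtain $s_j\in[0,1]$ and a critical point $\xi_j=(q_j,p_j)\in E_j$ of $\Phi(s_j,\cdot)$ for which \eqref{eq_orbit} and \eqref{eq_L1} hold.

Let $\Pi_j$ be the $L^2$-orthogonal projection onto trigonometric polynomials of degree at most $j$. As $E_j$ is invariant under differentiation, the criticality of $\xi_j$ reads
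\begin{equation}\label{eq_galerkin}
\dot q_j=\Pi_j\big[\pp_pH^{s_j}_t(\xi_j)\big],\qquad\dot p_j=-\Pi_j\big[\pp_qH^{s_j}_t(\xi_j)\big].
\end{equation}
Hence $\|\dot\xi_j\|_{L^2}\leq\sup|\nabla_\xi H|$. By \eqref{eq_L1} and the Ascoli--Arzel\`a Theorem, up to a subsequence $s_j\to s$ and $\xi_j\to\xi$ uniformly. Then $\nabla_\xi H^{s_j}_t(\xi_j)\to\nabla_\xi H^s_t(\xi)$ uniformly, so the right hand sides of \eqref{eq_galerkin} converge in $L^2$ to $\pp_pH^s_t(\xi)$ and $-\pp_qH^s_t(\xi)$. It follows that $\xi_j\to\xi$ in $W^{1,2}$ and that $\xi$ is a $C^1$ periodic orbit of $H^s$. Both inequalities in \eqref{eq_orbit} pass to the limit.
\end{proof}

\begin{rem}
The bound on $\nabla_\xi H$ is used only for compactness and does not enter \eqref{eq_orbit}. This is essential, because in our application it depends on the differential of $f^{-1}$, over which we have no control.
\end{rem}

\section{Approximation of loops by periodic orbits}\label{sec_approx}
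This section contains the construction of the loop $w$ announced in the Introduction.

\begin{lem}\label{lem_approx}
Let $\eta,\ell>0$, let $U\subset\R^{2n}$ be open and let $f:U\to\R^{2n}$ be a $K$-quasisymplectic embedding with $|f-\id|\leq\eta$. Let $\gamma$ be a smooth loop with $|\dot\gamma|\leq\ell$ which satisfies \eqref{eq_room}. Then there exists a $C^1$ loop $w$ such that
\begin{enumerate}[label=(\alph*)]
\item the segment $[\gamma(t),w(t)]$ lies in $U$ for every $t$;
\item $\int_\T|w-\gamma|\,dt\leq5\eta$;
\item $|\dot w|\leq2K\ell$ everywhere;
\item $|\A(f\circ w)-\A(\gamma)|\leq12\,\eta\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
We set $r\ceq11\eta+4\sqrt{K\ell\eta}$ and we denote by $N_\rho$ the open $\rho$-neighbourhood of $\gamma(\T)$. By \eqref{eq_room} we have $N_{r+3\eta}\subset U$. The proof consists of six steps.

\emph{Step 1: extension of $f^{-1}$.}\\
By Lemma~\ref{lem_inverse} the map $f^{-1}$ is defined on $N_{r+2\eta}$, where $|f^{-1}-\id|\leq\eta$. Choose $\chi\in C^\infty_c(N_{r+2\eta})$ with $0\leq\chi\leq1$ and $\chi\equiv1$ on $N_{r+\eta}$, and define
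\[
g\ceq\id+\chi\,(f^{-1}-\id):\R^{2n}\to\R^{2n}.
\]
The map $g$ need not be injective. It is of class $C^1$, it is the identity outside a compact set, and
\begin{equation}\label{eq_g}
|g-\id|\leq\eta\text{ on }\R^{2n},\qquad g=f^{-1}\text{ on }N_{r+\eta}.
\end{equation}

\emph{Step 2: the Hamiltonians in the source.}\\
For $q\in\R^n$ let $h(q)\ceq\sqrt{|q|^2+\eta^2/4}-\eta/2$. This function is smooth and it satisfies $h(0)=0$, $|\nabla h|\leq1$ and $h(q)\geq|q|-\eta/2$. For $s\in[0,1]$ and $\xi=(q,p)$ we set
\[
P^s(\xi)\ceq s\,h(q)-(1-s)\,h(p).
\]
Then
\begin{equation}\label{eq_P}
P^0(q,0)=P^1(0,p)=P^s(0)=0,\qquad|\nabla P^s|\leq1,\qquad\pp_sP^s(\xi)=h(q)+h(p)\geq|\xi|-\eta.
\end{equation}
We define
\[
G^s_t(x)\ceq\omega_0\big(x-\gamma(t),\dot\gamma(t)\big)+\ell\,P^s(x-\gamma(t)),\qquad x\in\R^{2n},
\]
and we observe that
\begin{equation}\label{eq_G}
G^s_t(\gamma(t))=0\qquad\text{and}\qquad|\nabla G^s_t|\leq2\ell\text{ on }\R^{2n}.
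\end{equation}

\emph{Step 3: a periodic orbit in the target.}\\
We transport $G$ by means of $g$ and pass to a frame moving along $\gamma$, that is, we set
\[
H^s_t(\xi)\ceq G^s_t\big(g(\gamma(t)+\xi)\big)-\omega_0(\xi,\dot\gamma(t)).
\]
If $g$ were the identity, this function would be $\ell P^s(\xi)$. Thus \eqref{eq_g} and \eqref{eq_G} give
\[
|H^s_t(\xi)-\ell P^s(\xi)|\leq\delta\ceq2\eta\ell.
\]
Together with \eqref{eq_P}, this proves assumption (1) of Proposition~\ref{pro_orbit}. Assumption (2) holds because
\begin{equation}\label{eq_dsH}
\pp_sH^s_t(\xi)\geq\ell\,\big(|g(\gamma(t)+\xi)-\gamma(t)|-\eta\big)\geq\ell\,(|\xi|-2\eta),
\end{equation}
and assumption (3) holds because $Dg$ is bounded. Let $s$ and $\xi$ be provided by the proposition, and define the $C^1$ loops
\[
z\ceq\gamma+\xi,\qquad w\ceq g\circ z.
\]
The second inequality in \eqref{eq_orbit} and the first one in \eqref{eq_dsH} give $\ell\int_\T(|w-\gamma|-\eta)\,dt\leq4\eta\ell$, which is (b). By \eqref{eq_expand}, the first inequality in \eqref{eq_orbit} becomes
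\begin{equation}\label{eq_value}
\Big|\A(z)-\A(\gamma)-\int_\T G^s_t(w(t))\,dt\Big|\leq2\eta\ell.
\end{equation}
Finally, equation \eqref{eq_hamilton} for $\xi$ is equivalent to
\begin{equation}\label{eq_z}
\omega_0(v,\dot z(t))=dG^s_t(w(t))\,Dg(z(t))\,v\qquad\text{for every }t\in\T,\ v\in\R^{2n}.
\end{equation}

\emph{Step 4: $|\dot w(t)|\leq2K\ell$ whenever $|w(t)-\gamma(t)|<r$.}\\
At such a time $|z(t)-\gamma(t)|<r+\eta$. By \eqref{eq_g} we have $g=f^{-1}$ in a neighbourhood of $z(t)$, whence $z(t)=f(w(t))$ and $\dot z(t)=Df(w(t))\,\dot w(t)$. Choosing $v=Df(w(t))\,u$ in \eqref{eq_z} we get
\[
(f^*\omega_0)_{w(t)}(u,\dot w(t))=dG^s_t(w(t))\,u\qquad\text{for every }u\in\R^{2n}.
\]
By \eqref{eq_G} this implies $|\iota_{\dot w(t)}f^*\omega_0|\leq2\ell$. The claim follows from the lower bound in Definition~\ref{def_qs}.

\emph{Step 5: $|w(t)-\gamma(t)|<r$ for every $t$.}\\
Let $\vp\ceq\min\{|w-\gamma|,r\}$ and $V\ceq3K\ell$. The function $\vp$ is continuous. By Step 4 it is locally $V$-Lipschitz on the open set $\{\vp<r\}$, and it is constant outside this set; therefore it is $V$-Lipschitz on $\T$. If $\vp$ took the value $r$ somewhere, we would have
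\[
\int_\T|w-\gamma|\,dt\geq\int_{-1/2}^{1/2}\max\{r-V|t|,0\}\,dt\geq\min\Big\{\frac{r^2}{V},\frac r2\Big\}>5\eta,
\]
because $r^2>16K\ell\eta$ and $r>10\eta$. This contradicts (b). Hence $|w-\gamma|<r$ everywhere, which proves (a). By Step 4 we also obtain (c) and the equality $z=f\circ w$.

\emph{Step 6: the action of $f\circ w$.}\\
By \eqref{eq_G} and (b),
\[
\int_\T|G^s_t(w(t))|\,dt\leq2\ell\int_\T|w-\gamma|\,dt\leq10\,\eta\ell.
\]
Since $z=f\circ w$, this inequality and \eqref{eq_value} give (d).
\end{proof}

\section{Proofs of the main results}
We begin with the estimate for actions, on which all the other results rest.

\begin{proof}[Proof of Theorem~\ref{thm_action}]
We can assume that $\eta,\ell>0$ and that $\gamma$ is parametrized with constant speed $\ell$. Its mollifications $\gamma_j$ are smooth loops with $|\dot\gamma_j|\leq\ell$, they converge to $\gamma$ uniformly, and $\dot\gamma_j\to\dot\gamma$ in $L^1$. Thus they satisfy \eqref{eq_room} for large $j$, while $\A(\gamma_j)\to\A(\gamma)$ and $\A(f\circ\gamma_j)\to\A(f\circ\gamma)$. It is therefore enough to prove \eqref{eq_action} for a smooth loop $\gamma$ with $|\dot\gamma|\leq\ell$.

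Let $w$ be given by Lemma~\ref{lem_approx}. By (a), (b), (c) and Lemma~\ref{lem_stokes},
\[
|\A(f\circ w)-\A(f\circ\gamma)|\leq\frac K2\cdot5\eta\cdot3K\ell\leq8K^2\eta\ell.
\]
Adding (d) we obtain \eqref{eq_action}.
\end{proof}

We now come to the pointwise form of Theorem~\ref{thm_weak}.

\begin{teo}\label{thm_point}
Let $f_k:M\to(N,\omega)$ be $K$-quasisymplectic embeddings converging locally uniformly to a map $f:M\to N$, and assume that $f_k^*\omega\rightharpoonup\sigma$ weakly-$*$ in $L^\infty$. Let $x_0$ be a Lebesgue point of $\sigma$ at which $f$ is differentiable. Then $Df(x_0)$ is invertible and $\sigma(x_0)=Df(x_0)^*\omega$.
\end{teo}
\begin{proof}
We use a chart around $x_0$ and a Darboux chart around $f(x_0)$. Discarding finitely many $f_k$ and changing $K$, we can assume that $M$ is a neighbourhood of $x_0=0$ in Euclidean $\R^{2n}$, that $(N,\omega)=(\R^{2n},\omega_0)$ and that $f(0)=0$. We write $D\ceq Df(0)$ and $\sigma_k\ceq f_k^*\omega_0$.

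Let $B$ be the unit ball and let $\delta>0$. If $\rho>0$ is small and then $k$ is large, the set $f_k(\rho B)$ is contained in $\rho(DB+\delta B)$. Since $f_k$ is injective, Remark~\ref{rem_linear}\,(1) gives
\[
K^{-n}\operatorname{vol}(B)\leq\operatorname{vol}(DB+\delta B).
\]
Letting $\delta\to0$ we find $|\det D|\geq K^{-n}$. After a linear change of coordinates in the source, which changes $K$ once more, we can thus assume that $D$ is the identity. We have to prove that $\sigma(0)=\omega_0$.

Let $U\ceq(-1,2)^{2n}$. For small $\rho>0$ we consider the embeddings
\[
f_{k,\rho}:U\to\R^{2n},\qquad f_{k,\rho}(x)\ceq\rho^{-1}f_k(\rho x).
\]
They are $K$-quasisymplectic, because the value of $f_{k,\rho}^*\omega_0$ at $x$ is $\sigma_k(\rho x)$. The number
\[
\eta(\rho)\ceq\rho+\sup_{x\in U}|\rho^{-1}f(\rho x)-x|
\]
tends to $0$ with $\rho$, and $|f_{k,\rho}-\id|\leq\eta(\rho)$ on $U$ provided $k$ is large, depending on $\rho$.

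Fix two vectors $e_i\neq e_j$ of the canonical basis, and slice the cube $[0,1]^{2n}$ into unit squares $Q$ parallel to $e_i$ and $e_j$. The loops $\pp Q$ have length $4$ and distance at least $1$ from $\R^{2n}\setminus U$, so they satisfy \eqref{eq_room} with $\eta=\eta(\rho)$ when $\rho$ is small. By Stokes' Theorem and Theorem~\ref{thm_action},
\[
\Big|\int_Q(f_{k,\rho}^*\omega_0-\omega_0)\Big|\leq80K^2\eta(\rho)
\]
for all these squares. Integration with respect to the remaining $2n-2$ variables yields
\[
\Big|\int_{[0,1]^{2n}}\sigma_k(\rho x)(e_i,e_j)\,dx-\omega_0(e_i,e_j)\Big|\leq80K^2\eta(\rho).
\]
Letting $k\to\infty$ we get the same inequality for $\sigma$. Letting then $\rho\to0$, and recalling that $0$ is a Lebesgue point, we conclude that $\sigma(0)(e_i,e_j)=\omega_0(e_i,e_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_weak}]
The sequence $f_k^*\omega$ is bounded in $L^\infty$, so each of its subsequences has a further subsequence which converges weakly-$*$. By Theorem~\ref{thm_point} the limit coincides almost everywhere with $f^*\omega$. Hence the whole sequence converges to $f^*\omega$.
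\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_eps}]
Fix a Riemannian metric on $M$ and a relatively compact open set $O\subset M$. We claim that the restrictions $f_k|_O$ are $K$-quasisymplectic, with $K$ independent of $k$. In case (i) the forms $f_k^*\omega$ take values, over $\overline O$, in a fixed compact set of nondegenerate covectors. In case (ii) they are uniformly bounded on $O$, and we argue as in Remark~\ref{rem_linear}\,(2).

By Theorem~\ref{thm_weak} we have $f_k^*\omega\rightharpoonup f^*\omega$ on $O$. The set of forms $\sigma$ such that $\|\sigma-\omega_M\|\leq\ve$ almost everywhere is convex and closed in $L^2(O)$, hence weakly closed. Thus it contains $f^*\omega$, and by continuity $\|f^*\omega-\omega_M\|\leq\ve$ at every point of $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_dist}]
We write $f^*\omega-\omega=d\alpha$, and we denote by $C_i$ constants that depend only on $M$, $\omega$ and the metric. If $\psi\in\Symp(M,\omega)$, then $(\psi\circ f)^*\omega=f^*\omega$ and $d(\psi\circ f,\id)=d(\psi,f^{-1})$. To prove \eqref{eq_lower} it is therefore enough to show that
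\begin{equation}\label{eq_goal}
\|d\alpha\|_\flat\leq CK^2\eta,\qquad\text{where }\eta\ceq d(f,\id).
\end{equation}

Fix finitely many bi-Lipschitz Darboux charts $\phi_i:V_i\to B(0,3r_i)$ such that the sets $V_i'\ceq\phi_i^{-1}(B(0,r_i))$ cover $M$. Fix also $\rho>0$ such that every loop of length at most $\rho$ is contained in some $V_i'$. Let $\gamma\subset V_i'$ be a loop of length $\ell\leq\rho$, and let $\Sigma$ be the cone over $\gamma$, in the chart $\phi_i$, with vertex at the origin. Then $\Sigma$ has area at most $C_1\ell$ and
\[
\int_\gamma\alpha=\int_\Sigma(f^*\omega-\omega).
\]
There exists $\eta_0>0$, depending only on the charts and on $\rho$, for which the following holds when $K\eta\leq\eta_0$. The map $\phi_i\circ f\circ\phi_i^{-1}$ is defined on $B(0,2r_i)$, it is $C_2K$-quasisymplectic and $C_2\eta$-close to the identity, and the loop $\phi_i\circ\gamma$ satisfies the corresponding condition \eqref{eq_room}. In this case Theorem~\ref{thm_action} gives $|\int_\gamma\alpha|\leq C_3K^2\eta\ell$. If instead $K\eta>\eta_0$, we simply estimate
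\[
\Big|\int_\gamma\alpha\Big|\leq(K+1)\,C_1\ell\leq\frac{2C_1}{\eta_0}K^2\eta\ell.
\]
In both cases \eqref{eq_short} holds with $m=C_4K^2\eta$, and \eqref{eq_goal} follows from Lemma~\ref{lem_primitive}.

Assume now that $|f^*\omega-\omega|\leq\ve<1$. Since the metric is compatible, $|\iota_v\omega|=|v|$ for every $v$. Hence the forms $\omega_t\ceq(1-t)\omega+tf^*\omega$, $t\in[0,1]$, satisfy
\[
(1-\ve)|v|\leq|\iota_v\omega_t|\leq(1+\ve)|v|.
\]
In particular we can take $K=1/(1-\ve)$ in \eqref{eq_lower}, which gives the first inequality in \eqref{eq_twosided}. For the second one we follow \cite{moser}. Let $\beta$ be a smooth primitive of $f^*\omega-\omega$, define $X_t$ by $\iota_{X_t}\omega_t=-\beta$, and let $\theta_t$ be the flow of $X_t$. Then $\theta_t^*\omega_t=\omega$, so that $\psi\ceq(f\circ\theta_1)^{-1}$ is a symplectomorphism, and
\[
d(\psi,f^{-1})=d(\theta_1,\id)\leq\max_t\max_M|X_t|\leq\frac{\max|\beta|}{1-\ve}.
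\]
We conclude by taking the infimum over $\beta$.
\end{proof}

Our last application concerns the Poisson bracket on $\R^{2n}$, which we define by $\{F,G\}\,\omega_0^n=n\,dF\wedge dG\wedge\omega_0^{n-1}$. Its uniform norm is lower semicontinuous under uniform convergence \cite{entovpolterovich,buhovsky}. The bracket itself is not weakly continuous, even along sequences on which it stays bounded, by an example of Polterovich (see \cite{humiliere}). For a full system of volume preserving coordinates, weak continuity does hold.

\begin{cor}\label{cor_poisson}
Let $V\subset\R^{2n}$ be open and let $g_k=(g_k^1,\dots,g_k^{2n}):V\to\R^{2n}$ be smooth embeddings with $\det Dg_k=1$ which converge locally uniformly to an embedding $g$. If all the brackets $\{g_k^i,g_k^j\}$ are bounded uniformly in $k$, then $\{g_k^i,g_k^j\}\rightharpoonup\{g^i,g^j\}$ weakly-$*$ in $L^\infty(V)$ for every $i,j$.
\end{cor}
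\begin{proof}
Let $\vp\in C_c(V)$ and let $W$ be a relatively compact open subset of $g(V)$ containing $g(\operatorname{spt}\vp)$. We apply Lemma~\ref{lem_inverse} to $g_k\circ g^{-1}$ on a slightly larger set. It shows that, for large $k$, the maps $f_k\ceq g_k^{-1}$ are defined on $W$, where they converge uniformly to $f\ceq g^{-1}$.

Up to a sign, the matrix of $\sigma_k\ceq f_k^*\omega_0$ is the inverse of the matrix $(\{g_k^i,g_k^j\}\circ f_k)_{ij}$. The latter is uniformly bounded and has determinant $1$, so the maps $f_k$ are $K$-quasisymplectic for a fixed $K$. By Theorem~\ref{thm_weak}, $\sigma_k\rightharpoonup\sigma\ceq f^*\omega_0$ on $W$. Wedge products of closed forms that converge weakly-$*$ in $L^\infty$ converge weakly-$*$ to the product of the limits \cite{rrt}. Hence $\sigma_k^{n-1}\rightharpoonup\sigma^{n-1}$ and $\sigma^n=\omega_0^n$; the last equality says that $\det Df=1$. Changing variables, we obtain
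\begin{align*}
\int_V\vp\,\{g_k^i,g_k^j\}\,\omega_0^n&=n\int_W(\vp\circ f_k)\,dx_i\wedge dx_j\wedge\sigma_k^{n-1}\\
&\longrightarrow n\int_W(\vp\circ f)\,dx_i\wedge dx_j\wedge\sigma^{n-1}=\int_V\vp\,\{g^i,g^j\}\,\omega_0^n.
\end{align*}
Since the brackets are uniformly bounded, this proves the statement.
\end{proof}

We end with a variant of Polterovich's example. It shows that in Theorem~\ref{thm_weak} the constant $K$ cannot be allowed to grow freely with $k$, even for volume preserving maps.

\begin{ex}\label{ex_twist}
Let $n=2$ and $0<\eta<1$. Set $u\ceq\eta\,p_1\cos(q_1/\eta^2)$, $v\ceq\eta\,p_1\sin(q_1/\eta^2)$ and
\[
f_\eta(q_1,q_2,p_1,p_2)\ceq(q_1,\,q_2+u,\,p_1,\,p_2+v).
\]
These are volume preserving diffeomorphisms of $\R^4$, and $|f_\eta-\id|\leq2\eta$ on $U\ceq\{|p_1|<2\}$. A direct computation gives
\[
f_\eta^*\omega_0=\omega_0-p_1\,dp_1\wedge dq_1+d(v\,dq_2-u\,dp_2).
\]
As $\eta\to0$ the last term tends to zero in the sense of distributions, so the limit of $f_\eta^*\omega_0$ is not $\omega_0$. By Remark~\ref{rem_linear}\,(2), the restriction of $f_\eta$ to $U$ is $K$-quasisymplectic with $K=O(1/\eta)$.
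\end{ex}

\end{document}
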